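\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,fullpage}
\usepackage[boxed]{algorithm}
\usepackage[noend]{algorithmic}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{Fair Sortition in the Core: Factor Three and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the selection of a random panel of $k$ agents from a metric space, where every agent must be selected with equal probability and measures a panel by the distance to its $q$-th closest member. Ebadian and Micha showed that such a lottery can keep every realized panel in a constant-factor core, and that the constant is at least $2$. Whether $2$ is attainable has remained open, even for $q=1$. We show that it is not: for every $q<k$, the constant is at least $3$. We then give a polynomial-time algorithm that attains $3$ whenever $q\ge k/2$, which determines the optimal factor in this range, including for the median cost. For every smaller $q$ we obtain $(3+\sqrt{17})/2\approx3.562$. Finally, for $q=1$ and populations of size $n\ge 2k+4$, we identify exactly when factor $2$ becomes possible: deviating coalitions must be required to have at least $2n/(k+1)$ members per seat.
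\end{abstract}

\section{Introduction}
A city convenes a citizens' panel by lottery. Every resident is to have the same chance of serving. The panel is drawn only once, so the city also wants each possible outcome to be representative: a large group with similar views should not be able to name a proportional number of people who would represent all of its members much better. Ebadian and Micha~\cite{EM} formalized these goals as \emph{fairness} and the \emph{ex post core}, with similarity measured by a metric.

An example shows how the goals conflict. Thirty agents live on a tree with three arms. Nine are at the hub. Each arm has one agent at a \emph{gate}, at distance $1$ from the hub, and six at a \emph{tip}, at distance $3$ from the hub. The panel has two seats. The hub and gates together hold fewer than half of the agents, so a fair lottery sometimes fills both seats from the tips. One tip is then unrepresented. Its six agents and the nine hub agents form half of the population. By naming the agent at that arm's gate, the former reduce their distance from $6$ to $2$, and the latter from $3$ to $1$.

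The lower bound previously known for fair lotteries is $2$~\cite{EM}. Cookson, Deltl and Oh~\cite{CDO} recently proved that factor $2$ can be attained if fairness is dropped and agents care about their closest panelist. They singled out the extension to fair lotteries as an open problem. The example rules out this extension and leads to two questions.
\begin{quote}\itshape
What is the best core approximation that is compatible with equal selection probabilities?
\end{quote}
\begin{quote}\itshape
How much larger must deviating coalitions be for factor $2$ to be restored?
\end{quote}

\subsection{Our Contributions}
Our starting point is the approach of Aziz, Gai, Guo and Vollen~\cite{AGGV} to transit stop placement, where an agent needs two stops at once. They reduce deviations to many stops to a clustering condition by a pigeonhole argument. They open the smallest useful bundle of stops in one step, and they certify stability by comparing just two members of a coalition. In sortition an agent needs $q$ panelists at once, and we carry this approach over to bundles of $q$ seats.

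We first reduce the core to a condition on \emph{pairs} of coalition members, at the price of a factor $3$ (Theorem~\ref{thm:reduction}). Opening $q$ seats at a time gives factor $(3+\sqrt{17})/2$ for every $q$ (Proposition~\ref{prop:bundle}). We then prove that no fair lottery beats $3$ for any $q<k$ (Theorem~\ref{thm:lower}).

To match this bound, we introduce the \emph{Priced Veto Algorithm}. Given a price for each agent, it lets the most expensive agents veto their least preferred candidates. The resulting panel satisfies the pair condition and costs no more than an average panel. By duality, this yields a fair lottery with factor $3$ for all $q\ge k/2$ (Theorem~\ref{thm:veto}).

Lastly, we consider coalitions that must be $\alpha$ times their proportional size. For $q=1$, the optimal factor is at least $3$ when $\alpha<2k/(k+1)$, and it drops to exactly $2$ at that value (Corollary~\ref{cor:threshold}). Table~\ref{tab} summarizes the results.

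\begin{table}[h]\centering
\begin{tabular}{llcc}\toprule
Cost & Coalition size & Lower bound & Upper bound\\\midrule
$k/2\le q<k$ & $\alpha=1$ & $3$ (Thm.~\ref{thm:lower}) & $3$ (Thm.~\ref{thm:veto})\\
$1\le q<k/2$ & $\alpha=1$ & $3$ (Thm.~\ref{thm:lower}) & $3.562$ (Prop.~\ref{prop:bundle})\\
$q=1$ & $1\le\alpha<2k/(k+1)$ & $3$ (Thm.~\ref{thm:lower}) & $3.562$ (Prop.~\ref{prop:bundle})\\
$q=1$ & $2k/(k+1)\le\alpha<k$ & $2$ (Prop.~\ref{prop:two}) & $2$ (Thm.~\ref{thm:threshold})\\\bottomrule
\end{tabular}
\caption{Core approximation by fair lotteries. The last row assumes $n\ge2k+4$. For $\alpha=1$, the bounds of~\cite{EM} are $2$ and $6$, with upper bound $3.562$ when $q=1$.}\label{tab}
\end{table}

\subsection{Scope and Assumptions}
Panel size and selection probabilities are exact throughout. The lottery may depend on $q$, except in Remark~\ref{rem:four}. We do not determine the optimal factor for $q<k/2$ and $\alpha=1$; it lies between $3$ and $(3+\sqrt{17})/2$. Theorem~\ref{thm:threshold} is an existence result. Our other positive results are polynomial-time algorithms.

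\subsection{Related Work}
Chen, Fain, Lyu and Munagala~\cite{CFLM} introduced proportionally fair clustering and the Greedy Capture algorithm. The closest work to ours is that of Ebadian and Micha~\cite{EM}, whose Fair Greedy Capture forms $k$ groups of equal probability mass and draws one panelist from each. Kellerhals and Peters~\cite{KP} obtained factor $5$ for every $q$ without the fairness requirement. Their analysis also uses a pigeonhole argument of the kind in Lemma~\ref{lem:pigeon}. Cookson, Deltl and Oh~\cite{CDO} obtained factor $2$ for $q=1$, again without fairness, by rounding a fractional solution supplied by Scarf's theorem. Lemma~\ref{lem:weighted} is a version of their argument with capacities.

The $q$-th closest cost comes from Caragiannis, Shah and Voudouris~\cite{CSV} and was brought to sortition by Ebadian et al.~\cite{EKMPS}. Both papers study social cost rather than the core. Sequential vetoes go back to Mueller~\cite{Mue} and Moulin~\cite{Mou}. Our use of them, in which each veto certifies that all survivors are close to the vetoing agent, follows Plurality Veto by Kizilkaya and Kempe~\cite{KK}. Turning a cost guarantee into a lottery is the metarounding technique of Carr and Vempala~\cite{CV}.

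\section{Preliminaries}
\subsection{Sortition Model}
An instance consists of a set $N$ of $n$ agents, a pseudometric $d$ on $N$, and integers $1\le q\le k\le n$. Thus agents may share a location. A \emph{panel} is a set of exactly $k$ agents. A lottery over panels is \emph{fair} if it selects each agent with probability $k/n$.

For $T\subseteq N$ with $|T|\ge q$, let $c_i(T)$ be the distance from $i$ to its $q$-th closest member of $T$. By the triangle inequality,
\begin{equation}\label{eq:lip}
c_j(T)\le d(i,j)+c_i(T)\qquad\text{for all }i,j\in N.
\end{equation}

\begin{definition}[$(\alpha,\beta)$-core]
Let $\alpha,\beta\ge1$. A pair $(S,T)$ of subsets of $N$ \emph{blocks} a panel $P$ if $|T|\ge q$, $|S|\ge\alpha|T|n/k$, and $\beta\,c_i(T)<c_i(P)$ for all $i\in S$. The panel is in the \emph{$(\alpha,\beta)$-core} if no pair blocks it. A lottery is in the $(\alpha,\beta)$-core if every panel in its support is.
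\end{definition}
We abbreviate $(1,\beta)$-core to \emph{$\beta$-core}. This is the ex post $\beta$-$q$-core of~\cite{EM}. The two-parameter form follows~\cite{AGGV}.

\subsection{Lotteries and Prices}
For $f\in\mathbb R^N$ and $X\subseteq N$, write $f(X)=\sum_{i\in X}f_i$. We view $f$ as a vector of prices, and call a panel $P$ \emph{affordable} if $f(P)\le\frac kn f(N)$.

\begin{lemma}\label{lem:prices}
Let $\mathcal G$ be a family of panels that contains an affordable panel for every $f\in\mathbb R^N$. Then some fair lottery is supported on $\mathcal G$. If an affordable member of $\mathcal G$ can be found in polynomial time for every rational $f$, such a lottery can be computed in polynomial time.
\end{lemma}
\begin{proof}
If the vector $(k/n,\dots,k/n)$ were outside the convex hull of the indicator vectors of $\mathcal G$, a separating hyperplane would give prices under which no member of $\mathcal G$ is affordable.

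For the second claim, consider the system $f(P)-\frac knf(N)\ge1$ for all $P\in\mathcal G$. The given algorithm finds a violated inequality for every rational $f$. The ellipsoid method for rational polyhedra~\cite{GLS} therefore certifies infeasibility using a subfamily $\mathcal G'$ of polynomial size. By scaling $f$, infeasibility of this subsystem means that $\mathcal G'$ contains an affordable panel for every $f$. The first claim applies to $\mathcal G'$, and the probabilities are found by solving a linear program of polynomial size.
\end{proof}

\section{Sortition Meets Clustering}
\subsection{Approximate Core by Reduction to Pairs}
We begin by extracting, from any deviation, a large group that is close to a single agent.

\begin{lemma}\label{lem:pigeon}
If $|T|\ge q$ and $|S|\ge\alpha|T|n/k$, there are $t\in T$ and $S'\subseteq S$ such that $|S'|\ge\alpha qn/k$ and $d(i,t)\le c_i(T)$ for all $i\in S'$.
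\end{lemma}
\begin{proof}
Let each member of $S$ mark its $q$ closest members of $T$, breaking ties arbitrarily. Some $t\in T$ receives at least $q|S|/|T|\ge\alpha qn/k$ marks. Let $S'$ be the agents who marked $t$.
\end{proof}

The next condition makes no reference to the alternative $T$.

\begin{definition}[Anchored panel]
A panel $P$ is \emph{anchored} if every $S\subseteq N$ with $|S|\ge qn/k$ contains agents $i,j$, possibly equal, with $c_i(P)\le d(i,j)$.
\end{definition}

\begin{theorem}\label{thm:reduction}
Every anchored panel is in the $3$-core.
\end{theorem}
\begin{proof}
Suppose $(S,T)$ blocks an anchored panel $P$ with $\alpha=1$ and $\beta=3$. Take $S'$ and $t$ from Lemma~\ref{lem:pigeon}, and choose $i,j\in S'$ with $c_i(P)\le d(i,j)$. By~\eqref{eq:lip}, $c_j(P)\le2d(i,j)$. Hence
\[
3d(i,j)\le3d(i,t)+3d(j,t)\le3c_i(T)+3c_j(T)<c_i(P)+c_j(P)\le3d(i,j),
\]
a contradiction.
\end{proof}

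Lemma~\ref{lem:pigeon} also gives a guarantee for every $q$. We run Fair Greedy Capture~\cite{EM}, but open a bundle of $q$ seats in each step, in the way that the Expanding Cost Algorithm~\cite{AGGV} opens a pair of stops.

Give each agent mass $k/n$. While the remaining mass is at least $q$, find a smallest ball centered at an agent that contains remaining mass at least $q$. Remove exactly $q$ units of mass from this ball, and call them a \emph{bundle}. The leftover mass, which is an integer, forms one more group.

The matrix recording how much mass each group takes from each agent has integer row sums, and column sums $k/n\le1$. The polytope of nonnegative matrices with these row sums and column sums at most $1$ is integral. We can thus decompose our matrix, in polynomial time, into a convex combination of $0/1$ matrices in this polytope. The result is a fair lottery in which each bundle receives $q$ panelists from among the agents that contributed to it, and no panelist is counted for two groups.

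\begin{proposition}\label{prop:bundle}
For every $q$, this fair lottery is in the $\frac{3+\sqrt{17}}2$-core.
\end{proposition}
\begin{proof}
Suppose $(S,T)$ blocks a realized panel $P$ with $\alpha=1$ and factor $\beta$. Take $S'$ and $t$ from Lemma~\ref{lem:pigeon}. Let $y=\max_{i\in S'}c_i(T)$, attained by $i^*$.

Until some bundle takes mass from $S'$, the ball of radius $y$ around $t$ contains remaining mass at least $q$. So some bundle does take mass from $S'$, and the first one has radius at most $y$. Let $j\in S'$ contribute to it. Then $c_j(P)\le2y$, so $c_j(T)<2y/\beta$, and in particular $y>0$. By~\eqref{eq:lip},
\[
\beta y<c_{i^*}(P)\le d(i^*,t)+d(t,j)+c_j(P)<3y+2y/\beta.
\]
Thus $\beta^2<3\beta+2$, which gives $\beta<(3+\sqrt{17})/2$.
\end{proof}

\begin{remark}\label{rem:four}
With bundles of mass $1$, the procedure is Fair Greedy Capture itself, and it is in the $4$-core for all $q$ simultaneously. In the notation above, $S'$ retains mass at least $1$ until $q$ bundles have taken mass from it. These $q$ bundles therefore have radius at most $y$. Their panelists lie within $3y$ of $t$, so $c_{i^*}(P)\le4y=4c_{i^*}(T)$.
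\end{remark}

\subsection{Lower Bounds}
We now generalize the introductory example. The range of $\alpha$ below includes $\alpha=1$, since $q<k$.

\begin{theorem}\label{thm:lower}
Let $1\le q<k$ and $1\le\alpha<\frac{(q+1)k}{q(k+1)}$. There are arbitrarily large instances, on tree metrics, in which no fair lottery is in the $(\alpha,\beta)$-core for any $\beta<3$.
\end{theorem}
\begin{proof}
Let $M$ be a large integer. The tree has a hub and $k+1$ arms. Each arm is a path with a gate at distance $1$ from the hub and a tip at distance $3$ from the hub. Place
\[
a=(k+1)(qM-q-1)\text{ agents at the hub},\quad q\text{ at each gate},\quad b=(k-q)M+1\text{ at each tip}.
\]
Then $n=k(k+1)M$. The set $Z$ of agents at the hub and the gates has size $(k+1)(qM-1)$.

Under a fair lottery, the expected number of panelists in $Z$ is $|Z|k/n=q-1/M$. Hence some panel $P$ in the support has at most $q-1$ members in $Z$. As there are $k+1$ tips, one of them has no panelist. Let $S$ consist of the agents at this tip and at the hub. Let $T$ be the $q$ agents at the gate of the same arm.

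Every panelist outside $Z$ is at another tip. A hub agent $i$ therefore has $c_i(P)\ge3$ and $c_i(T)=1$. An agent $i$ at the chosen tip has $c_i(P)\ge6$ and $c_i(T)=2$. Finally,
\[
|S|=a+b=(q+1)kM-(k+1)(q+1)+1,
\]
while the required size is $\alpha|T|n/k=\alpha q(k+1)M$. By the bound on $\alpha$, the requirement holds for all large $M$. So $(S,T)$ blocks $P$ for every $\beta<3$.
\end{proof}

For $q=1$, the factor-$2$ lower bound of~\cite{EM} holds for all nontrivial coalition sizes. We include the standard star example for completeness.

\begin{proposition}\label{prop:two}
Let $q=1$ and $1\le\alpha<k$. There are arbitrarily large instances in which no fair lottery is in the $(\alpha,\beta)$-core for any $\beta<2$.
\end{proposition}
\begin{proof}
Place one agent $t$ at the center of a star with unit edges, and one agent at each of $n-1$ leaves. Since $k/n<1$, some panel in the support omits $t$. Each unselected leaf has cost $2$ under this panel and cost $1$ under $\{t\}$. There are $n-k-1$ such leaves, which is at least $\alpha n/k$ for large $n$.
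\end{proof}

\section{Priced Veto Algorithm}
By Theorem~\ref{thm:reduction} and Lemma~\ref{lem:prices}, a fair lottery in the $3$-core exists as soon as every price vector admits an affordable anchored panel. We construct one when $q\ge k/2$. Put
\[
h=k-q,\qquad s=\lceil qn/k\rceil,\qquad \ell=n-s-h .
\]
The algorithm gives $h$ seats to the cheapest agents. The $\ell$ most expensive agents are excluded from the panel, but each of them vetoes one candidate for the other $q$ seats. Algorithm~\ref{alg} gives the details.

\begin{algorithm}[h]
\caption{Priced Veto}\label{alg}
\begin{algorithmic}[1]
\REQUIRE An instance with $q\ge k/2$ and prices $f\in\mathbb R^N$.
\ENSURE A panel $P$.
\STATE Order the agents by nondecreasing price, breaking ties arbitrarily.
\STATE Let $L$ be the first $h$ agents, $R$ the next $s$, and $Z$ the last $\ell$.
\FOR{each $z\in Z$}
\STATE Let $v(z)$ be a member of $R$ farthest from $z$.
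\STATE $R\leftarrow R\setminus\{v(z)\}$.
\ENDFOR
\STATE Let $Q$ be the first $q$ agents of $R$ in the price order.
\STATE Return $P=L\cup Q$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:veto}
If $q\ge k/2$, Priced Veto is well defined and returns an affordable anchored panel.
\end{lemma}
\begin{proof}
\textbf{Feasibility.} We have $n-s=\lfloor hn/k\rfloor\ge h$, so $\ell\ge0$. Since $2q\ge k$ and $n\ge k$,
\[
s-\ell=2s-n+h\ge(2q-k)\frac nk+h\ge(2q-k)+h=q.
\]
Thus at least $q$ agents survive the vetoes, and $|P|=h+q=k$. From now on, $R$ denotes the set of survivors.

\textbf{The panel is anchored.} Let $|S|\ge s$. Suppose first that $S$ contains $q$ panelists. Take any $i\in S$, and let $j$ be the farthest of these panelists from $i$. Then $c_i(P)\le d(i,j)$.

Otherwise $S$ omits at least $h+1$ panelists. It omits at most $n-s=h+\ell$ agents in total, hence at most $\ell-1$ agents outside $P$. The $\ell$ pairs $\{z,v(z)\}$ are disjoint from each other and from $P$, so $S$ contains one of them. When $z$ vetoed $v(z)$, all $q$ members of $Q$ were still available. They are therefore within distance $d(z,v(z))$ of $z$, and $c_z(P)\le d(z,v(z))$.

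\textbf{The panel is affordable.} Let $B=R\cup Z$, so that $|B|=s$. All of $R$ precedes all of $Z$ in the price order. Hence $Q$ consists of $q$ cheapest members of $B$, and
\begin{equation}\label{eq:Q}
f(Q)\le\frac qs\,f(B).
\end{equation}
Define $x_i=k/n-q/s$ for $i\in B$, and $x_i=k/n$ for $i\notin B$. Since $s\ge qn/k$, we have $x\in[0,1]^N$. Its entries sum to $k-q=h$. Among all such vectors, the indicator of $L$ has minimum price. Therefore
\begin{equation}\label{eq:L}
f(L)\le\sum_{i\in N}x_if_i=\frac knf(N)-\frac qsf(B).
\end{equation}
Adding~\eqref{eq:Q} and~\eqref{eq:L} gives $f(P)\le\frac knf(N)$.
\end{proof}

\begin{theorem}\label{thm:veto}
For every instance with $q\ge k/2$, a fair lottery in the $3$-core can be computed in polynomial time. For every $k$ and $q$ with $k/2\le q<k$, the factor $3$ cannot be improved.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:prices} to the family of anchored panels, using Lemma~\ref{lem:veto} to find an affordable member. By Theorem~\ref{thm:reduction}, the resulting lottery is in the $3$-core. Optimality is Theorem~\ref{thm:lower} with $\alpha=1$.
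\end{proof}

The algorithm only compares distances from a common agent. It therefore needs each agent's ranking of the others and no numerical distances, whereas the lower bound holds even when the metric is known.

\section{Balancing Coalition Size and Cost}
For the rest of the paper, $q=1$. Theorem~\ref{thm:lower} excludes every factor below $3$ while $\alpha<2k/(k+1)$. We show that factor $2$ is attainable as soon as this inequality fails.

We use Scarf's lemma~\cite{Sca} in its form for hypergraphs with capacities~\cite{AF,BF}. Let $E$ be a finite family of nonempty subsets of $N$, with repetitions allowed. Suppose each agent $i$ has a capacity $b_i>0$ and a strict ranking of the members of $E$ that contain it. Then there is $z\in\mathbb R_{\ge0}^E$ with the following properties.
\begin{enumerate}
\item[(i)] Every agent $i$ satisfies $\sum_{e\ni i}z_e\le b_i$. We call $i$ \emph{tight} if equality holds.
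\item[(ii)] Every $e\in E$ contains a tight agent $j$ that ranks each $e'\ni j$ with $z_{e'}>0$ at least as high as $e$.
\end{enumerate}

\begin{lemma}\label{lem:weighted}
Let $s\le n$ be a positive integer and $b\in\mathbb R_{>0}^N$. There is a nonempty $X\subseteq N$ with $b(X)\le b(N)/s$ such that, for every $t\in N$, every set of $s$ agents contains an agent $j$ with $c_j(X)\le2d(j,t)$.
\end{lemma}
\begin{proof}
For every $S\subseteq N$ of size $s$ and every $t\in N$, put into $E$ a copy of $S$ labeled by $t$. Agent $i$ ranks the sets containing it by increasing distance to their labels, breaking ties arbitrarily. Take $z$ as above, and call $e$ \emph{active} if $z_e>0$. For a tight agent $i$, let $r_i$ be its largest distance to the label of an active set containing it.

Scan the tight agents in nondecreasing order of $r_i$. Add an agent to $X$ unless it shares an active set with an agent already in $X$. Tight agents exist by (ii), so $X\ne\emptyset$. Each active set contains at most one member of $X$. Hence, by (i),
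\[
b(X)=\sum_{p\in X}\sum_{e\ni p}z_e\le\sum_{e\in E}z_e=\frac1s\sum_{i\in N}\sum_{e\ni i}z_e\le\frac{b(N)}s.
\]
A tight agent $j\notin X$ shares an active set with some $p\in X$ with $r_p\le r_j$. Passing through the label of that set gives $d(j,p)\le r_j+r_p\le2r_j$. Thus $c_j(X)\le2r_j$ for every tight $j$. Finally, (ii) applied to the copy of $S$ labeled $t$ gives a tight $j\in S$ with $r_j\le d(j,t)$.
\end{proof}

We must control the size and the price of the panel together. We do so by choosing capacities that combine the price with a uniform charge for each seat.

\begin{theorem}\label{thm:threshold}
Let $q=1$, $k\ge2$ and $n\ge2k+4$. There is a fair lottery in the $\bigl(\frac{2k}{k+1},2\bigr)$-core.
\end{theorem}
\begin{proof}
Let $s=\lceil2n/(k+1)\rceil$. By Lemma~\ref{lem:pigeon}, every panel containing a set $X$ from Lemma~\ref{lem:weighted} is in the $\bigl(\frac{2k}{k+1},2\bigr)$-core. By Lemma~\ref{lem:prices}, it suffices to find an affordable panel of this form for each $f\in\mathbb R^N$.

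Let $K$ be a set of $k$ cheapest agents, and let $\theta$ be the largest price in $K$. Write $f_i=\theta+g_i-u_i$, where $g_i=\max\{f_i-\theta,0\}$ and $u_i=\max\{\theta-f_i,0\}$. Then $g$ vanishes on $K$, and $u$ vanishes outside $K$. Put
\[
\gamma=g(N)/n,\qquad \nu=u(K)/k,\qquad \mu_0=\max\{\gamma,\nu\}.
\]

\textbf{Choosing $X$.} For $\mu>\mu_0$, apply Lemma~\ref{lem:weighted} with $b_i=g_i+\mu$. The resulting set satisfies
\[
g(X)+\mu|X|\le\frac ns(\gamma+\mu)\le\frac{k+1}2(\gamma+\mu)<(k+1)\mu,
\]
so $|X|\le k$. There are finitely many sets $X$, so one of them occurs along a sequence $\mu\downarrow\mu_0$. For this set, $1\le|X|\le k$ and
\begin{equation}\label{eq:X}
g(X)+\mu_0|X|\le\frac{k+1}2(\gamma+\mu_0).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
g(X)+\nu|X|\le k\gamma+\frac{k+1}2\nu.
\end{equation}
If $\nu\ge\gamma$, this follows from~\eqref{eq:X}, because $(k+1)/2\le k$. If $\nu<\gamma$, then~\eqref{eq:X} and $|X|\ge1$ give
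\[
g(X)+\nu|X|=g(X)+\gamma|X|-(\gamma-\nu)|X|\le(k+1)\gamma-(\gamma-\nu)=k\gamma+\nu,
\]
which also implies~\eqref{eq:claim}.

\textbf{Completing the panel.} Take the union of $X$ and the $k-|X|$ cheapest members of $K$. Add further members of $K$, if necessary, to obtain a panel $P$. Then $g(P)=g(X)$ and $u(P)\ge(k-|X|)\nu$. By~\eqref{eq:claim},
\[
f(P)\le k\theta+g(X)+\nu|X|-k\nu\le k\theta+k\gamma-\frac{k-1}2\nu.
\]
On the other hand, $\frac knf(N)=k\theta+k\gamma-\frac{k^2}n\nu$. For $k\ge2$ we have $n\ge2k+4\ge2k^2/(k-1)$, so $k^2/n\le(k-1)/2$. Hence $P$ is affordable.
\end{proof}

Combining Theorem~\ref{thm:threshold} with Theorem~\ref{thm:lower} and Proposition~\ref{prop:two} locates the transition exactly.

\begin{corollary}\label{cor:threshold}
Fix $k\ge2$ and $q=1$, and consider instances with $n\ge2k+4$. The best factor $\beta$ for which a fair lottery in the $(\alpha,\beta)$-core always exists is at least $3$ if $1\le\alpha<2k/(k+1)$. It is exactly $2$ if $2k/(k+1)\le\alpha<k$.
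\end{corollary}

\section{Conclusion}
Equal selection probabilities have a provable cost in proportionality. For $q=1$, a deterministic panel can attain factor $2$, while a fair lottery cannot beat $3$ unless coalitions are required to hold two Droop quotas, that is, $2n/(k+1)$ agents, per seat. For $k/2\le q<k$, the optimal factor is exactly $3$ and is attained in polynomial time.

It remains open whether $3$ is also attainable for $q<k/2$. It would suffice to find an affordable anchored panel for every price vector. Priced Veto does this with disjoint pairs of agents, which works because every relevant coalition contains at least half of the population. Smaller coalitions appear to need a different certificate. It is also open whether the lottery of Theorem~\ref{thm:threshold} can be computed in polynomial time.

\end{document}
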